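\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{df}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Wb}{W^{b}}
\newcommand{\Wd}{W^{\dagger}}
\newcommand{\Wc}{\breve{W}}

\begin{document}

\title{Bounded Witt Differentials and Rigid Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety over a perfect field of characteristic
$p>0$. We consider the complex $\Wb\Omega_X$ of Witt differentials
with poles of finite order at infinity, and prove that it is a
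quasi-isomorphic subcomplex of the overconvergent de Rham-Witt
complex. Hence rigid cohomology is computed by meromorphic Witt
differentials, without weak completion. This is an analogue in
characteristic $p$ of Grothendieck's algebraic de Rham theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck \cite{G} proved that the cohomology of a smooth affine
complex variety is computed by its algebraic differential forms. Forms
with essential singularities at infinity are not needed. In
characteristic $p$ the complexes of Monsky and Washnitzer \cite{MW}
and of Davis, Langer and Zink \cite{DLZ1}, \cite{DLZ2} do contain such
forms. We show that they can be left out of the second complex.

Let $k$ be a perfect field of characteristic $p$, and let $W=W(k)$.
Let $A$ be a smooth $k$-algebra with a fixed finite set of generators.
A Witt vector $(a_0,a_1,\ldots)\in W(A)$ is overconvergent if
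$\deg a_m=O(mp^m)$. We call it bounded if
\begin{displaymath}
   \deg a_m=O(p^m).
\end{displaymath}
The name goes back to Lubkin \cite{L}. More generally, a Witt
differential $\omega$ on a smooth connected variety $X$ is called
bounded if at each divisorial valuation of $k(X)$, with prime element
$\pi$, some multiple $[\pi]^n\omega$ is regular. These differentials
form a subcomplex $\Wb\Omega_X$ of the de Rham-Witt complex. Its
definition involves no lifting, embedding or compactification.

The main result is the following (see Theorem \ref{main}). For every
smooth variety $X$ over $k$ there is an inclusion
\begin{displaymath}
   \Wb\Omega_X\subset \Wd\Omega_X,
\end{displaymath}
and it is a quasi-isomorphism, without inverting $p$. Therefore
\begin{displaymath}
   H^i(X,\Wb\Omega_X)\otimes\Q\cong H^i_{\mathrm{rig}}(X).
\end{displaymath}
For affine $X$ the complex of global sections $\Wb\Omega(X)$ computes
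the integral Monsky-Washnitzer cohomology.

\smallskip

For projective $X$ there is also a comparison term by term (see
Proposition \ref{gaga}):
\begin{displaymath}
   H^i(X,\Wb\Omega^j_X)=H^i(X,W\Omega^j_X).
\end{displaymath}

\smallskip

Davis, Langer and Zink conjectured that $H^i(X,\Wd\Omega_X)$ is
finitely generated modulo torsion (see \cite{AC}). Ertl and Shiho
\cite{ESh} found affine counterexamples. We prove that finiteness
holds for each fixed order of the poles, and that it then includes the
torsion (see Corollary \ref{finite}). For affine $X$ the closed
differentials with poles of order at most $n$ span a finitely
generated submodule of $H^i(X,\Wd\Omega_X)$. These submodules exhaust
the cohomology, and for each $n\geq 1$ they give a lattice in rigid
cohomology. This falls short of a finitely generated integral
cohomology theory, because morphisms may increase the order of the
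poles. For that problem see \cite{ESS} and \cite{AHI}.

\smallskip

The closest earlier results compare rigid cohomology with algebraic de
Rham cohomology \cite{BC} and with log crystalline cohomology
\cite{S}. They require a normal crossing compactification, over $W$ in
the first case. For an arbitrary lifting the algebraic de Rham
cohomology is wrong, as the lifting $W[T,(1+pT)^{-1}]$ of $k[T]$
shows. Conditions at all valuations are used in \cite{MRS} to define
Witt differentials with logarithmic poles.

The comparison in \cite{DLZ2} depends on weak completeness, which
fails here: $1-p[T]$ has no bounded inverse. We use instead that $V$
divides the order of a pole by $p$, while it acts bijectively on
rational cohomology. The idea of playing a contracting operator
against bounded slopes comes from Dwork's theory, compare \cite{Co}.
The required finiteness is proved on an alteration \cite{J} and
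brought back to $X$ by Voevodsky's theory of presheaves with
transfers. Resolution of singularities is not used.

\section{Pole orders}

Varieties are separated and of finite type over $k$. Let $X$ be a
smooth variety. We assume that $X$ is connected whenever we refer to
its function field $L$. In general all definitions are applied to each
component.

We recall what we need from \cite{I}, Chapter I. The sheaves
$W_m\Omega^j_X$ are coherent over $W_m\cO_X$ and commute with \'etale
base change. We write $\Fil^m$ for the kernel of
$W\Omega\to W_m\Omega$. Multiplication by $p$ induces injections
$W_m\Omega\to W_{m+1}\Omega$, so that $W\Omega_X$ is torsion free. We
have $FV=VF=p$, $dF=pFd$ and $Vd=pdV$.

Let $\Fr$ be the absolute Frobenius of $X$, and set
$\mathcal{B}^j=d(\Fr_*\Omega_X^{j-1})$. By \cite{I} I.3.9 the kernel
of $W_{m+1}\Omega^j\to W_m\Omega^j$ is an extension of
$\Fr^m_*\Omega^{j-1}/Z_m$ by $\Fr^m_*\Omega^j/B_m$. The Cartier
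isomorphism shows then that the $W_m\cO_X$-module $W_m\Omega^j_X$ is a
successive extension of locally free $\cO_X$-modules of the form
\begin{equation}\label{pieces}
   \Omega^j_X,\qquad \Fr^e_*\mathcal{B}^{j},\qquad
   \Fr^e_*\mathcal{B}^{j+1}\qquad (e\geq 0).
\end{equation}
In particular $W\Omega(X)\subset W\Omega_L$, and an element of
$W\Omega_L$ lies in $W\Omega(X)$ as soon as it is regular at all
points of codimension one. We refer to this as purity. For a divisor
$D$ with local equations $f$ we set
$W\Omega_X(D)=[f]^{-1}W\Omega_X$.

Finite correspondences act on the presheaves $W_m\Omega^j$, compatibly
with the restriction maps (\cite{CR}, \cite{KSY} Appendix B). In
particular a finite surjective morphism of smooth connected varieties
has a trace $\Tr$, whose composite with the inverse image is
multiplication by the degree. For a finite \'etale morphism this is
the usual trace of a finite \'etale algebra, as one sees by splitting
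the covering.

A divisorial valuation $v$ of $L$ is the valuation of a prime divisor
on some smooth variety with function field $L$. We denote by $\cO_v$
its ring and by $\pi_v$ a prime element. In a finite field extension,
restrictions and extensions of divisorial valuations are divisorial.

\begin{lemma}\label{descent}
Let $v$ be a divisorial valuation of $L$ and $\omega\in W\Omega_L$.
\begin{enumerate}
\item[1)] If $p\omega$ is regular at $v$, so is $\omega$.
\item[2)] Let $L'/L$ be a finite extension. If
$\omega'\in W\Omega_{L'}$ is regular at all extensions of $v$, then
$\Tr\omega'$ is regular at $v$. If $\omega$ is regular at all
extensions of $v$, then it is regular at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coherent sheaf $W_m\Omega^j_X/p$ has no non-zero section with
nowhere dense support. Indeed, by \'etale base change it is enough to
see this for an affine space over $\bar k$. There such sections form a
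coherent subsheaf whose support is a proper closed subset stable under
translations, hence empty.

If $p\omega$ is regular, its class in $W_{m+1}\Omega_{\cO_v}/p$ is
therefore zero. So $p\omega\equiv p\omega_m \bmod \Fil^{m+1}$ with
$\omega_m$ regular, and $\omega\equiv\omega_m \bmod\Fil^m$. This
proves 1).

Since $k$ is perfect, the normalization of $\cO_v$ in $L'$ spreads out
to a finite morphism of smooth varieties. This gives the first
assertion of 2). The second follows from 1) and
$\Tr\omega=[L':L]\omega$.
\end{proof}

\begin{df}
An element $\omega\in W\Omega_L$ has a pole of order at most $n$ at
$v$ if $[\pi_v]^n\omega\in W\Omega_{\cO_v}$. We denote the $W$-module
of these elements by $P_{n,v}$. We call $\omega$ bounded if for each
divisorial valuation $v$ it lies in some $P_{n,v}$. The sheaf of
bounded sections of $W\Omega_X$ is denoted by $\Wb\Omega_X$, and its
part of degree zero by $\Wb\cO_X$.
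\end{df}

For $X=\Spec A$ we also write $\Wb\Omega_A$ and $\Wb(A)$. The Leibniz
rule and the formula $[\pi]^nV\omega=V([\pi]^{pn}\omega)$ give, for
$P_n=P_{n,v}$,
\begin{equation}\label{rules}
P_nP_l\subset P_{n+l},\qquad dP_n\subset P_{n+1},\qquad
FP_n\subset P_{pn},\qquad VP_{pn}\subset P_n.
\end{equation}
So $\Wb\Omega_X$ is a differential graded algebra which is stable
under $F$ and $V$ and contains all Teichm\"uller representatives. The
module $P_{n,v}$ is closed for the topology defined by the $\Fil^m$,
and hence for the $p$-adic topology. By Lemma \ref{descent} it is
saturated: $p\omega\in P_{n,v}$ implies $\omega\in P_{n,v}$.

By \cite{J} there is a proper, surjective and generically \'etale
morphism $g:Y\to X$, such that
\begin{equation}\label{alt}
   Y=\bar Y\setminus D,
\end{equation}
where $\bar Y$ is smooth, connected and projective, and $D$ is an
effective divisor. One can arrange that the support of $D$ has strict
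normal crossings, but we do not assume this yet. We call a finite set
$\Sigma$ of divisorial valuations of $L$ sufficient if, for some such
$g$, it contains the restrictions of the valuations of all components
of $D$. We then set
\begin{displaymath}
   P_n(X)=W\Omega(X)\cap\bigcap_{v\in\Sigma}P_{n,v}.
\end{displaymath}

\begin{prop}\label{criterion}
Let $Q_n$ be the set of all $\omega\in W\Omega(X)$ such that
$g^*\omega\in\Gamma(\bar Y,W\Omega(nD))$.
\begin{enumerate}
\item[1)] There is a constant $c$ such that $P_n(X)\subset Q_{cn}$ for
all $n$.
\item[2)] Let $h:T\to X$ be any morphism from a smooth connected
variety, and let $v$ be a divisorial valuation of $k(T)$. Then there
is a constant $c$ such that $h^*Q_n\subset P_{cn,v}$ for all $n$.
\end{enumerate}
In particular $\Wb\Omega(X)=\bigcup Q_n=\bigcup P_n(X)$, and inverse
images of bounded differentials are bounded.
\end{prop}

\begin{proof}
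By purity 1) holds if $c$ exceeds the ramification indices of the
components of $D$ over $L$.

For 2) we choose a finite extension $L'$ of $k(T)$ and a lifting
$\Spec L'\to Y$ of $h$. For each extension $w$ of $v$ to $L'$ it
extends to $\Spec\cO_w\to\bar Y$. Let $f_w\in\cO_w$ be the inverse
image of a local equation of $D$. It is not zero, so it divides
$\pi_v^c$ for some $c$ independent of $w$. For $\omega\in Q_n$ the
element $[\pi_v]^{cn}h^*\omega$ is then regular at every $w$. By Lemma
\ref{descent} it is regular at $v$.
\end{proof}

Thus the filtration $P_n(X)$ is functorial and independent of $\Sigma$
up to a linear change of the index. It satisfies (\ref{rules}), and
its steps are closed and saturated.

\begin{cor}\label{transfers}
$\Wb\Omega$ is a complex of presheaves with transfers.
\end{cor}

\begin{proof}
Let $Z$ be a finite correspondence from $T$ to $X$, where $T$ is
connected. There is a dominant, generically finite morphism $T'\to T$
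of smooth connected varieties, whose composite with $Z$ is a linear
combination $\sum n_ih_i$ of morphisms. The inverse image of
$Z^*\omega$ on $T'$ is $\sum n_ih_i^*\omega$. If $\omega$ is bounded,
so is this sum, and hence so is $Z^*\omega$ by Lemma \ref{descent}.
The trace shows that $W\Omega_{k(T)}\to W\Omega_{k(T')}$ is injective.
Therefore the same formula proves that $Z^*$ commutes with $d$.
\end{proof}

{\bf Example 1:} We have $[\pi]^n(a_m)_m=(\pi^{np^m}a_m)_m$. So
$(a_m)\in W(A)$ is bounded if and only if $p^{-m}v(a_m)$ is bounded
below for each $v$. This holds if $\deg a_m=O(p^m)$. Conversely, let
$H$ be the hyperplane at infinity on the normalized projective closure
of $\Spec A$. A bounded Witt vector satisfies
$a_m\in\Gamma(\cO(cp^mH))$ for some $c$. Since
$\bigoplus_n\Gamma(\cO(nH))$ is finite over the homogeneous coordinate
ring, we get $\deg a_m=O(p^m)$.

\smallskip

{\bf Example 2:} Let
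$A=k[T_1^{\pm1},\ldots,T_r^{\pm1},T_{r+1},\ldots,T_d]$. We recall the
decomposition by weights (\cite{I} I.2, see also \cite{LZ}). The
complex $W_m\Omega_A$ is the direct sum of subcomplexes
$E_{m,\kappa}$, where $\kappa\in\mathbb{Z}[1/p]^d$ and
$\kappa_i\geq 0$ for $i>r$. The weight is additive in products,
$[T^{\kappa}]$ has weight $\kappa$, and $V$ divides weights by $p$.
Moreover:
\begin{enumerate}
\item[a)] If $\kappa$ is integral, $E_{m,\kappa}$ is the part of
weight $\kappa$ in the de Rham complex of the obvious lifting of $A$
to $W/p^m$.
\item[b)] If $\kappa$ is not integral, $E_{m,\kappa}$ is acyclic. It
is zero unless $p^{m-1}\kappa$ is integral.
\item[c)] Inverting a variable $T_i$ does not change the summands with
$\kappa_i>0$. To the summands with $\kappa_i=0$ it adds their products
with $d\log[T_i]$.
\end{enumerate}

Let $A=k[T_1,\ldots,T_d]$. The valuation $v$ of the hyperplane at
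infinity forms a sufficient set. In the coordinates
$1/T_1,T_2/T_1,\ldots,T_d/T_1$ the first entry of the weight $\kappa$
becomes $-|\kappa|$, where $|\kappa|=\sum\kappa_i$. Hence an element
of $P_{n,v}\cap W\Omega_A$ involves only weights with
$|\kappa|\leq n$. Conversely, by c), an element which involves only
such weights lies in $P_{n+1,v}$. With
$E_\kappa=\varprojlim E_{m,\kappa}$ we find
\begin{displaymath}
   \Wb\Omega_A=\bigcup_n\prod_{|\kappa|\leq n}E_\kappa .
\end{displaymath}
The complexes $E_\kappa$ are finite and free over $W$, and acyclic for
non-integral $\kappa$. Therefore
\begin{equation}\label{poly}
   \Wb\Omega_A/p\longrightarrow\Omega_A
\end{equation}
is a quasi-isomorphism.

\section{Cohomology of bounded Witt differentials}

Although $1+V\Wb(A)$ does not consist of units, the ring $\Wb(A)$ has
partitions of unity.

\begin{lemma}\label{unity}
Let $X=\Spec A$. If $f_1,\ldots,f_r$ generate the unit ideal of $A$,
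then $[f_1],\ldots,[f_r]$ generate the unit ideal of $\Wb(A)$.
\end{lemma}

\begin{proof}
Take a projective closure of $X$, with hyperplane section $D_0$ at
infinity. For large $e$ the $f_i$ are sections of $\cO(eD_0)$. Their
base scheme does not meet $X$. Let $\bar X$ be its blowing up and $E$
the exceptional divisor. The $f_i$ generate $\cO(H)$ on $\bar X$,
where $H=eD_0-E$. For large $l$ the Cartier divisor $D=lD_0-E$ is
effective and ample. By Fujita's vanishing theorem \cite{F} there is
an $n\geq 1$ such that
\begin{displaymath}
H^q(\bar X,\cO(p^m(nD-aH)))=0\quad\text{for } q>0,\; m\geq 0,\;
0\leq a\leq r.
\end{displaymath}
The Koszul complex of the $f_i^{p^m}$ shows that they define a
surjection
\begin{equation}\label{koszul}
\Gamma(\bar X,\cO(p^m(nD-H)))^r\longrightarrow
\Gamma(\bar X,\cO(p^mnD)).
\end{equation}
For a Cartier divisor $G$ supported outside $X$ let
$M(G)=\Gamma(\bar X,W\cO(G))$. This subgroup of $\Wb(A)$ consists of
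all $(a_m)$ with $a_m\in\Gamma(\bar X,\cO(p^mG))$. It is complete for
the $V$-filtration. The $[f_i]$ define a map $M(nD-H)^r\to M(nD)$
whose graded pieces are the maps (\ref{koszul}). It is therefore
surjective, and its target contains $1$.
\end{proof}

\begin{prop}\label{acyclic}
If $X$ is affine, then $H^q(X,\Wb\Omega^j_X)=0$ for $q>0$.
\end{prop}

\begin{proof}
Let $X=\Spec A$ and $f\in A$. By purity a bounded differential on
$\Spec A_f$ becomes regular on $X$ after multiplication by a power of
$[f]$. So $\Wb\Omega^j_{A_f}$ is the localization of the
$\Wb(A)$-module $\Wb\Omega^j_A$ at $[f]$. By Lemma \ref{unity} the
augmented \v{C}ech complex of a finite covering by principal open sets
is exact. This applies to every affine open set, and we conclude by
Cartan's criterion.
\end{proof}

We need Serre's vanishing theorem uniformly in the length. For Witt
vectors compare \cite{T}.

\begin{lemma}\label{serre}
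Let $D$ be an ample divisor on a smooth projective variety $\bar X$.
Then $H^q(\bar X,W\Omega^j(nD))=0$ for all $q>0$ and all large $n$.
\end{lemma}

\begin{proof}
We have
$(\Fr^e_*\mathcal{B}^j)(nD)=\Fr^e_*(\mathcal{B}^j(p^enD))$. So for
large $n$ the twists of all the sheaves (\ref{pieces}) have no higher
cohomology. The same is then true for each $W_m\Omega^j(nD)$, and the
transition maps on global sections are surjective. We pass to the
limit over $m$.
\end{proof}

\begin{prop}\label{gaga}
If $X$ is smooth and projective, then
$H^q(X,\Wb\Omega^j_X)\to H^q(X,W\Omega^j_X)$ is an isomorphism for
all $q$ and $j$.
\end{prop}

\begin{proof}
Choose hyperplane sections $D_0,\ldots,D_r$ without a common point.
For a non-empty set $I$ of indices let $D_I=\sum_{i\in I}D_i$ and
$U_I=X\setminus D_I$, and let
$\mathcal{M}_I=\varinjlim_n W\Omega^j(nD_I)$. On $U_i$ we have
$\mathcal{M}_I=\mathcal{M}_{I\cup\{i\}}$ and
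$\mathcal{M}_{\{i\}}=W\Omega^j$. Hence the alternating complex of the
$\mathcal{M}_I$ is a resolution of $W\Omega^j_X$. Its terms have no
higher cohomology by Lemma \ref{serre}. By Proposition \ref{criterion}
we have $\Gamma(X,\mathcal{M}_I)=\Wb\Omega^j(U_I)$. So the global
sections of the resolution form the \v{C}ech complex of
$\Wb\Omega^j_X$, and Proposition \ref{acyclic} applies.
\end{proof}

For a smooth variety $U$ we set
\begin{displaymath}
   \mathcal{F}^i(U)=H^i(\Wb\Omega(U))\otimes\Q .
\end{displaymath}

\begin{prop}\label{homotopy}
The map $\mathcal{F}^i(X)\to\mathcal{F}^i(X\times\mathbb{A}^1)$ is an
isomorphism.
\end{prop}

\begin{proof}
Let $R$ be a smooth $k$-algebra. By \cite{HM} Theorem B, and by
\cite{C} for $p=2$, each $\omega\in W\Omega_{R[t]}$ has a unique
convergent expansion
\begin{displaymath}
\alpha_0+\sum_{a\geq1}\bigl(\alpha_a+d\log[t]\,\beta_a\bigr)[t]^a
+\sum_{s\geq 1}\sum_{p\nmid b}
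\bigl(V^s(\alpha_{s,b}[t]^b)+dV^s(\beta_{s,b}[t]^b)\bigr)
\end{displaymath}
with coefficients in $W\Omega_R$. The terms have the weights $0$, $a$
and $b/p^s$. A pole of order at most $n$ at $t=\infty$ forces all
weights to be at most $n$. Conversely, if they are at most $n$, the
pole has order at most $n+1$. This follows from Example 2 by \'etale
base change.

If all weights are at most $n$ we set
\begin{displaymath}
h(\omega)=\sum_{a\leq n}\frac{n!}{a}\beta_a[t]^a
   +n!\sum_{s,b}V^s(\beta_{s,b}[t]^b).
\end{displaymath}
One checks on each term that
\begin{equation}\label{hom}
   dh(\omega)+h(d\omega)=n!\,(\omega-\alpha_0).
\end{equation}
The map $h$ is functorial in $R$ and preserves weights. It is
$W(R)$-linear, because
$x\,dV^sy=dV^s(F^s(x)y)-V^s(F^s(dx)y)$.

Now let $\omega\in\Wb\Omega(X\times\mathbb{A}^1)$. Its weights are
bounded, so $h(\omega)$ is defined. We show that it is bounded by
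applying Proposition \ref{criterion} to
$Y\times\mathbb{A}^1\subset\bar Y\times\mathbb{P}^1$, with $Y$ as in
(\ref{alt}). The pole at $t=\infty$ has finite order. Let $\Spec R$ be
open in $\bar Y$, and let $f\in R$ be an equation of $D$. For some $l$
we have $[f]^lg^*\omega\in W\Omega_{R[t]}$. Then also
$[f]^lg^*h(\omega)=h([f]^lg^*\omega)\in W\Omega_{R[t]}$. So
$h(\omega)$ is bounded. Since $\alpha_0$ is the restriction of
$\omega$ to $t=0$, the assertion follows from (\ref{hom}).
\end{proof}

\begin{cor}\label{generic}
An element of $\mathcal{F}^i(X)$ which vanishes on a dense open set
vanishes in a neighbourhood of each point of $X$.
\end{cor}

\begin{proof}
By a theorem of Voevodsky (\cite{MVW} Theorem 11.3) this is true for
every homotopy invariant presheaf with transfers. We apply Corollary
\ref{transfers} and Proposition \ref{homotopy}.
\end{proof}

We say that $X$ is good if $X=\bar X\setminus D$, where $\bar X$ is
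smooth and projective, and $D$ is an effective ample divisor whose
support has strict normal crossings. A good variety is affine.

\begin{prop}\label{good}
Let $X$ be good and $n\geq 0$. There is a finitely generated
$W$-submodule $\Lambda\subset\mathcal{F}^i(X)$ with the following
property. For every $m\geq0$, the class of a closed differential in
$\Gamma(\bar X,W\Omega^i(nD))\cap\Fil^m$ lies in $p^m\Lambda$.
\end{prop}

\begin{proof}
Locally on $\bar X$ there are \'etale coordinates $t_1,\ldots,t_d$
such that $f=t_1^{e_1}\cdots t_r^{e_r}$, with $e_i\geq1$, is an
equation of $D$. Inside the direct image of $W_m\Omega_X$ let $C_m(n)$
be the $W_m\Omega_{\bar X}$-submodule generated by
\begin{displaymath}
   [f]^{-n}\prod_{i\in I}d\log[t_i],\qquad I\subset\{1,\ldots,r\}.
\end{displaymath}
It does not depend on the coordinates. The $C_m(n)$ are complexes with
coherent terms and surjective transition maps. Their limit $C(n)$
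satisfies
\begin{equation}\label{between}
   W\Omega^j(nD)\subset C^j(n)\subset W\Omega^j((n+1)D).
\end{equation}

We claim that
\begin{equation}\label{pm}
   p^m:C_l(n)\longrightarrow\ker\bigl(C_{l+m}(n)\to C_m(n)\bigr)
\end{equation}
is a quasi-isomorphism. The question is local. Consider first the
affine space with coordinates $t_i$. By Example 2 c) the complex
$C_m(n)$ is the sum of the $E_{m,\kappa}$ with $\kappa_i\geq-ne_i$ for
$i\leq r$. For an integral weight (\ref{pm}) is an isomorphism, and
for the other weights both sides are acyclic. Now let $W_{l+m}\cO$ act
through the $(l+m)$-th power of its Frobenius endomorphism. Then the
differentials are linear. The relative Frobenius of an \'etale
morphism is an isomorphism. Hence in general (\ref{pm}) is obtained
from the case of the affine space by flat base change. This proves the
claim.

Set $N(n)=R\Gamma(\bar X,C(n))=R\varprojlim R\Gamma(\bar X,C_l(n))$.
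Taking the limit over $l$ in (\ref{pm}) we get distinguished triangles
\begin{displaymath}
   N(n)\xrightarrow{\;p^m\;}N(n)\longrightarrow R\Gamma(\bar X,C_m(n)).
\end{displaymath}
So $N(n)$ is derived $p$-complete, and its reduction modulo $p$ has
finite dimensional cohomology. Therefore $H^i(N(n))$ is finitely
generated over $W$. The triangles also show that a closed section of
$C^i(n)$ which lies in $\Fil^m$ has its class in $p^mH^i(N(n))$.

By (\ref{between}), Lemma \ref{serre} and Proposition \ref{criterion}
we have
\begin{displaymath}
   \varinjlim_n H^i(N(n))=H^i(\Wb\Omega(X)).
\end{displaymath}
We take for $\Lambda$ the image of $H^i(N(n))$.
\end{proof}

\section{Overconvergent Witt differentials}

Let $R$ be a polynomial ring over $k$. An element of $W\Omega_R$ is
overconvergent if there is a constant $c$ such that, for all $m\geq1$,
its image in $W_m\Omega_R$ involves only weights with
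$|\kappa|\leq cm$. This is the finiteness of one of the Gauss norms of
\cite{DLZ2}. For a smooth quotient $A$ of $R$ one defines
$\Wd\Omega_A$ as the image of $\Wd\Omega_R$. We use the following
results.

By \cite{DLZ2} the $\Wd\Omega_A$ are differential graded algebras,
functorial in $A$. They form Zariski sheaves without higher cohomology
on affine varieties. There is an isomorphism
$H^i(X,\Wd\Omega_X)\otimes\Q\cong H^i_{\mathrm{rig}}(X)$
(\cite{DLZ2} for quasi-projective $X$, \cite{La} in general). This
vector space is finite dimensional \cite{B}.

Let $\tilde A$ be a smooth weakly complete lifting of $A$, and let
$\phi$ be a lifting of the Frobenius. They determine a homomorphism
$t_\phi:\tilde A\to \Wd(A)$ over $A$ with $t_\phi\phi=Ft_\phi$. By
\cite{ESp} the induced map from the Monsky-Washnitzer complex
\begin{equation}\label{mw}
   t_\phi:\Omega_{\tilde A}\longrightarrow\Wd\Omega_A
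\end{equation}
is a quasi-isomorphism. Both sides are torsion free. Therefore
$\Wd\Omega_A/p\to\Omega_A$ is a quasi-isomorphism too.

It is convenient to insert a third complex. For Witt vectors of a
polynomial ring it is given by the stronger convergence condition,
with respect to $\breve\gamma_\varepsilon$, of \cite{DLZ1} \S2.

\begin{df}
Let $X=\Spec A$. We denote by $\Wc\Omega_A$ the set of all sums
\begin{equation}\label{sum}
   x=\sum_{m\geq0}p^mx_m,\qquad x_m\in P_{c(m+1)}(X),
\end{equation}
where $c$ depends on $x$. The part of degree zero is denoted by
$\Wc(A)$.
\end{df}

By (\ref{rules}) and Proposition \ref{criterion} this is a
differential graded algebra which is stable under $F$ and $V$,
independent of $\Sigma$, and functorial in $A$. Since $\Wb\Omega_A$ is
saturated in $W\Omega_A$, we have
\begin{equation}\label{modp}
   \Wb\Omega_A/p=\Wc\Omega_A/p.
\end{equation}

By \cite{K} a smooth variety has a basis of open sets which are finite
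and \'etale over an affine space. In the next three statements we fix
a connected finite \'etale algebra $B$ over $R=k[T_1,\ldots,T_d]$. We
may assume $d\geq1$, since for $d=0$ all our complexes coincide. We
choose for $\Spec B$ a sufficient set which contains the valuations
above the hyperplane at infinity, and we write $P_n=P_n(\Spec B)$.

\begin{prop}\label{etale}
We have $\Wc\Omega_B\subset\Wd\Omega_B$, and
$\Wb\Omega_B/p\to\Omega_B$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By the theorem of Quillen and Suslin $B$ has a basis $b_1,\ldots,b_r$
over $R$. Because $B$ is \'etale, the $b_i^p$ form a basis as well.
Then the $e_i=[b_i^p]$ form a basis of $W(B)$ over $W(R)$ (see
\cite{DLZ1} \S2), and of $W\Omega_B$ over $W\Omega_R$. By Lemma
\ref{descent} the trace maps $P_n$ to $P_n(\mathbb{A}^d)$. Hence it
maps $\Wc\Omega_B$ to $\Wc\Omega_R$.

The matrix $G=(\Tr(e_ie_j))$ has entries in $\Wb(R)$ and is invertible
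modulo $V$. So $\det G=[u](1-Vy)$, with $u\in k^{\times}$ and
$y\in\Wb(R)$. As in \cite{DLZ1} we use the identity
\begin{displaymath}
   (1-Vy)^{-1}=1+\sum_{m\geq0}p^mV(y^{m+1}).
\end{displaymath}
It shows that $G^{-1}$ has entries in $\Wc(R)$. The coordinates of
$\omega\in W\Omega_B$ in the basis $e_i$ are
$\sum_j(G^{-1})_{ij}\Tr(e_j\omega)$. We obtain
\begin{equation}\label{basis}
   \Wc\Omega_B=\bigoplus_i e_i\,\Wc\Omega_R.
\end{equation}
By Example 2 we have $\Wc\Omega_R\subset\Wd\Omega_R$. The first
assertion follows.

We have $de_i=p[b_i]^{p-1}d[b_i]$. So by (\ref{modp}) and
(\ref{basis}) the complex $\Wb\Omega_B/p$ is the direct sum of the
complexes $e_i\Wb\Omega_R/p$. Likewise $\Omega_B$ is the direct sum of
the complexes $b_i^p\Omega_R$. The second assertion follows from
(\ref{poly}).
\end{proof}

A weakly complete $W$-algebra, finitely generated or not, satisfies
Hensel's lemma modulo $p$ (\cite{DLZ1} \S2), and $p$ lies in its
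radical. It is therefore henselian along $p$ (\cite{St} Tag 09XI). Let
$\tilde R$ be the weak completion of $W[T_1,\ldots,T_d]$, and let
$\tilde B$ be the finite \'etale $\tilde R$-algebra which lifts $B$.
The Frobenius lifting of $\tilde R$ with $\phi(T_i)=T_i^p$ extends
uniquely to $\tilde B$. We have $t_\phi(T_i)=[T_i]$.

\begin{lemma}\label{hensel}
The image of $t_\phi:\Omega_{\tilde B}\to W\Omega_B$ lies in
$\Wc\Omega_B$.
\end{lemma}

\begin{proof}
The ring $\Wc(B)$ is weakly complete. Indeed, substitute finitely many
sums (\ref{sum}) in a series $\sum p^lf_l$, where the $f_l$ are
polynomials over $W$ of degree at most $c'(l+1)$. On expanding, the
terms with the factor $p^lp^m$ lie in $P_{c(m+c'(l+1))}$. So the
result has again the form (\ref{sum}).

By (\ref{modp}) an element of the kernel of $\Wc(B)/p\to B$ is
represented by $Vy$ with $y$ bounded. Since $Vy\cdot Vy'=pV(yy')$,
this kernel has square zero. Hence $\tilde B\to B$ lifts first to
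$\Wc(B)/p$, and then to a homomorphism of $\tilde R$-algebras
$\tilde B\to\Wc(B)$, where $T_i$ acts as $[T_i]$. This homomorphism is
$t_\phi$, because the lifting to each $W_m(B)$ is unique. Finally,
$\Omega_{\tilde B}$ is generated by $\tilde B$ and the $dT_i$.
\end{proof}

\begin{prop}\label{surj}
The map $\mathcal{F}^i(\Spec B)\to H^i(\Wd\Omega_B)\otimes\Q$ is
surjective.
\end{prop}

\begin{proof}
The Frobenius $\varphi$ of the complex $W\Omega_B\otimes\Q$ is $p^jF$
in degree $j$. Its inverse is $p^{-j-1}V$, and
$\varphi t_\phi=t_\phi\phi$. We choose closed forms which give a basis
of $H^i(\Omega_{\tilde B})\otimes\Q$, and we arrange their images under
$t_\phi$ in a column vector $\omega$. We use the same notation for a
module and for the vectors with entries in it. By Lemma \ref{hensel}
the difference $\varphi\omega-M\omega$ is exact in
$\Wc\Omega_B\otimes\Q$ for some matrix $M$ over $W[1/p]$.

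The operator $\Psi(x)=\varphi^{-1}(Mx)$ commutes with $d$. After
multiplying $\omega$ by a power of $p$ we have
\begin{equation}\label{eigen}
   \omega=\Psi\omega+d\eta,\qquad \omega,\eta\in\Wc\Omega_B.
\end{equation}
By (\ref{rules}) there is an $e\geq0$ such that $p^e\Psi$ preserves
$W\Omega_B$ and maps $P_{pn}$ to $P_n$ for all $n$.

Let $x$ be one of $\omega$ and $\eta$, written as in (\ref{sum}). For
$s\geq0$ we decompose $\Psi^sx=x'_s+x''_s$, where
\begin{displaymath}
x'_s=\sum_{c(m+1)\leq p^s}p^m\Psi^sx_m,\qquad
x''_s=\sum_{c(m+1)>p^s}p^{m-es}(p^e\Psi)^sx_m.
\end{displaymath}
Then $x'_s\in P_1\otimes\Q$. In the second sum
$s<\log_p(c(m+1))$. So there is an integer $a$, independent of $m$ and
$s$, such that $m-es\geq m/2-a$. Moreover
$(p^e\Psi)^sx_m\in P_{c(m+1)}$. It follows that $\sum_sx''_s$
converges $p$-adically to an element of $p^{-a}\Wc\Omega_B$. We set
$\eta^*=\sum_s\eta''_s$.

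Iterating (\ref{eigen}) we find
$\omega=\Psi^r\omega+d\sum_{s<r}\Psi^s\eta$, that is
\begin{displaymath}
\omega-\omega''_r-d\sum_{s<r}\eta''_s
   \;=\;\omega'_r+d\sum_{s<r}\eta'_s .
\end{displaymath}
The right hand side lies in $P_2\otimes\Q$. The left hand side lies in
$p^{-a}W\Omega_B$ and tends to $\omega-d\eta^*$ as $r\to\infty$. Since
$P_2$ is saturated and closed, $\omega-d\eta^*\in p^{-a}P_2$. By
Proposition \ref{etale} we have $\eta^*\in\Wd\Omega_B\otimes\Q$. So
the classes of the entries of $\omega$ have bounded representatives.
By (\ref{mw}) they form a basis.
\end{proof}

\begin{prop}\label{inj}
Let $X=\Spec A$ be good. Then
$\mathcal{F}^i(X)\to H^i(\Wd\Omega_A)\otimes\Q$ is injective.
\end{prop}

\begin{proof}
The map is defined because overconvergence is a local condition, so
that Proposition \ref{etale} gives $\Wb\Omega_A\subset\Wd\Omega_A$.
Let $\omega\in\Wb\Omega^i_A$, and assume that $\omega=d\eta$ with
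$\eta\in\Wd\Omega_A$. We must show that the class $[\omega]$ in
$\mathcal{F}^i(X)$ is zero.

We lift $\eta$ to an overconvergent differential on a polynomial ring,
with constant $c$. The part of the lifting with $|\kappa|>p^s$ lies in
$\Fil^{a_s}$, where $a_s=\lfloor p^s/c\rfloor$. The operator $V^s$
maps the other part to a differential whose weights satisfy
$|\kappa|\leq1$. By Example 2 and Proposition \ref{criterion} there is
therefore an $n$, independent of $s$, such that
\begin{displaymath}
V^s\eta\equiv\eta_s \bmod\Fil^{a_s},\qquad
\eta_s\in\Gamma(\bar X,W\Omega^{i-1}((n-1)D)).
\end{displaymath}
We enlarge $n$ so that $\omega$, and hence each $V^s\omega$, is a
section of $W\Omega^i(nD)$. Then
\begin{displaymath}
   V^s\omega-p^sd\eta_s=p^sd(V^s\eta-\eta_s)
\end{displaymath}
is a closed section of $W\Omega^i(nD)$ which lies in $\Fil^{a_s}$. By
Proposition \ref{good} we obtain
\begin{equation}\label{small}
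   V^s[\omega]\in p^{a_s}\Lambda\qquad\text{for all } s\geq 0.
\end{equation}

The relations $Vd=pdV$, $dF=pFd$ and $FV=VF=p$ show that $V$ is a
semilinear bijection of $\mathcal{F}^i(X)$. The $W[1/p]$-vector space
$E$ spanned by the $V^s[\omega]$ is finite dimensional by
(\ref{small}). So $V$ is bijective on $E$. Consider the lattice
$\Lambda_E=\Lambda\cap E$, and choose $b$ such that
$V^{-1}\Lambda_E\subset p^{-b}\Lambda_E$. Then (\ref{small}) gives
$[\omega]\in p^{a_s-bs}\Lambda_E$ for all $s$. Since $a_s$ grows
exponentially, $[\omega]=0$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth variety over $k$. Then $\Wb\Omega_X$ is a
subcomplex of $\Wd\Omega_X$, and the inclusion is a quasi-isomorphism
of complexes of Zariski sheaves. In particular
\begin{displaymath}
   H^i(X,\Wb\Omega_X)\otimes\Q\cong H^i_{\mathrm{rig}}(X).
\end{displaymath}
If $X=\Spec A$, then
$H^i(\Wb\Omega_A)\cong H^i(\Wd\Omega_A)\cong H^i(\Omega_{\tilde A})$.
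\end{thm}

\begin{proof}
By Proposition \ref{etale} we have an inclusion of torsion free
complexes. It is a quasi-isomorphism modulo $p$, because both
reductions map quasi-isomorphically to $\Omega_X$. So $p$ acts
bijectively on the cohomology sheaves of the cone, and we may tensor
with $\Q$.

By Proposition \ref{surj} the map is surjective on the stalks of the
cohomology sheaves. To prove injectivity, let $U\subset X$ be a
connected affine open set, and let $\alpha\in\mathcal{F}^i(U)$ map to
zero in $H^i(\Wd\Omega(U))\otimes\Q$.

There is a dominant, generically finite morphism $U'\to U$ with $U'$
good and connected. Indeed, take an alteration (\ref{alt}) of $U$ such
that $D$ has strict normal crossings. After a finite extension of
constants Bertini's theorem gives a hyperplane section $H$ such that
$D+H$ has strict normal crossings. The divisor $D+lH$ is ample for
large $l$. We take for $U'$ a component of its complement.

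By Proposition \ref{inj} the inverse image of $\alpha$ on $U'$ is
zero. The morphism $U'\to U$ is finite over a dense open set $U_0$.
Applying the trace we see that $\alpha$ vanishes on $U_0$. By
Corollary \ref{generic} it vanishes in a neighbourhood of each point
of $U$. This proves the first assertion.

For affine $X$ the terms of both complexes have no higher cohomology,
by Proposition \ref{acyclic} and \cite{DLZ2}. So we may take global
sections, and we conclude by (\ref{mw}).
\end{proof}

\begin{cor}\label{finite}
Let $X=\Spec A$ be smooth, and fix a sufficient set of valuations. Let
$\Lambda_n\subset H^i(\Wd\Omega_A)$ be the set of classes of the
closed differentials of degree $i$ in $P_n(X)$. Then $\Lambda_n$ is a
finitely generated $W$-module, and
\begin{displaymath}
   H^i(\Wd\Omega_A)=\bigcup_n\Lambda_n,\qquad
   \Lambda_n\otimes\Q=H^i_{\mathrm{rig}}(X)\quad\text{for } n\geq1.
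\end{displaymath}
\end{cor}

\begin{proof}
By the theorem $H=H^i(\Wd\Omega_A)$ is the cohomology of
$\Wb\Omega_A$. So it is the union of the $\Lambda_n$, and
$\Lambda_{p^s}$ spans $H\otimes\Q$ for large $s$. Since $V$ is
bijective on $H\otimes\Q$ and $V^s\Lambda_{p^s}\subset\Lambda_1$,
already $\Lambda_1$ spans it.

The module $H$ is countably generated. Indeed, $H\otimes\Q$ has finite
dimension, and the kernel of $p$ on $H$ is a quotient of
$H^{i-1}(\Omega_A)$, which has countable dimension over $k$. Let
$z_1,z_2,\ldots$ be closed bounded differentials whose classes
generate $H$.

We give $W\Omega_A$ the topology defined by the $\Fil^m$. The closed
submodule $P_l(X)$ has an image of finite length in $W_m\Omega_A$,
because this image embeds in $\Gamma(\bar Y,W_m\Omega(clD))$ by
Proposition \ref{criterion}. So $P_l(X)$ is linearly compact. Let
$P_l^{i-1}$ be its part of degree $i-1$. Then
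\begin{displaymath}
   M_l=Wz_1+\cdots+Wz_l+dP^{i-1}_l
\end{displaymath}
is a continuous image of a linearly compact module, and is therefore
closed in $W\Omega^i_A$.

Let $Z$ be the module of closed differentials of degree $i$ in
$P_n(X)$. It is complete and metrizable, and it is the union of the
closed submodules $Z\cap M_l$. By Baire's theorem one of them is open,
and so has finite colength in $Z$. Its image in $H$ lies in the span
of $z_1,\ldots,z_l$. Hence the image $\Lambda_n$ of $Z$ is finitely
generated.
\end{proof}

\end{document}
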